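\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbf H}
\newcommand{\db}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Compactness of conformal immersions with free boundary]{A short proof of compactness for branched conformal immersions with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bubble tree compactness theorem of Gao, Wang and Zhu for branched conformal immersions with free boundary and bounded Dirichlet and Willmore energies, on domains that may degenerate. We reflect the differential of the map by a field of orthogonal matrices. The result satisfies a Cauchy--Riemann inequality whose critical term is orthogonal to the solution, and the modulus of such a solution has an approximate mean value property. This gives Lipschitz and $W^{2,2}$ estimates, removability, finite branching and neck decay, at interior and boundary points alike. No Gauss--Bonnet formula, Gauss map estimate or bound on total curvature is used. Compactness of Hamiltonian stationary Lagrangian immersions with free boundary then follows by a standard bootstrap.
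\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary, and fix a compact smooth submanifold $\cK\subset\R^K$. A branched conformal immersion $u:(\Sigma,j)\to\R^K$ has \emph{free boundary} on $\cK$ if
\[
u(\partial\Sigma)\subset\cK,\qquad \partial_\nu u\perp T_u\cK\quad\text{on }\partial\Sigma,
\]
where $\nu$ is the outward conormal. With $\mu_u$ the induced area measure and $\bH_u$ the trace mean curvature vector, its Dirichlet and Willmore energies are
\[
E(u)=\frac12\int_\Sigma|\nabla u|^2=\mu_u(\Sigma),\qquad W(u)=\frac14\int_\Sigma|\bH_u|^2\,d\mu_u .
\]

For closed surfaces, Chen--Li \cite{CL} proved that a bound on $E+W$ gives bubble tree compactness. They show that the limit is a branched immersion by bounding the total curvature with the Gauss--Bonnet formula and then applying the conformal factor estimates and the removability theorem of M\"uller--\v Sver\'ak \cite{MS}, H\'elein \cite{He} and Kuwert--Li \cite{KLi}.

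Gao--Wang--Zhu \cite{GWZ} extended this theorem to free boundaries, and theirs is the only proof known to us. A plane support can be handled by reflection, as in Kuwert--Lamm \cite{KLa}. Reflection of the map in a curved support is a standard tool for harmonic maps \cite{Fr,JLZ}, but it does not preserve conformality. The proof in \cite{GWZ} therefore develops a boundary version of each part of the closed theory: a length estimate, a weak Gauss--Bonnet formula, a potential for the reflected Gauss map, removability, H\'elein's alternative and decay on three kinds of necks. It also has to analyze the points where curvature concentrates but energy does not.

We show that these steps can be replaced by one elementary estimate for the operator $\db$. The new proof uses none of the results of \cite{CL,GWZ,He,KLi,MS}, and so it also reproves the closed case along the way. Its inputs are Sobolev embeddings and traces, the $L^{4/3}\to L^4$ bound for the Cauchy transform, and standard facts about converging conformal structures.

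\subsection{Bubble tree convergence for branched conformal immersions with free boundary}

The class of maps and the convergence of domains are recalled in Section~\ref{sec:prelim}. The following is \cite[Theorem~1.1]{GWZ}.

\begin{theorem}\label{thm:main}
Suppose that $(\Sigma,j_n)$ converges to a nodal surface $\Sigma_0$ in the bordered Deligne--Mumford sense. Let $u_n:(\Sigma,j_n)\to\R^K$ be $W^{2,2}$ branched conformal immersions with free boundary on $\cK$, with images in a compact set $Q$ and with
\[
\sup_n\bigl(E(u_n)+W(u_n)\bigr)<\infty .
\]
Then some subsequence satisfies exactly one of \textup{(a)} and \textup{(b)}.

\textup{(a)} The sets $u_n(\Sigma)$ converge in Hausdorff distance to a point of $Q$.

\textup{(b)} There are a compact connected nodal bordered Riemann surface $\Sigma_\infty$ and a nonconstant continuous map $u_\infty:\Sigma_\infty\to Q$ as follows. The surface consists of the components of the normalization of $\Sigma_0$ together with finitely many spheres and disks, attached at concentration points of $E+W$ and over the nodes of $\Sigma_0$. Let $u^i_\infty:\Sigma^i_\infty\to Q$ be the restrictions of $u_\infty$ to the normalized components, and let $\mathfrak I_*$ index the nonconstant ones.
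\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For $i\in\mathfrak I_*$, $u^i_\infty$ is a $W^{2,2}$ branched conformal immersion, with free boundary on $\cK$ if $\Sigma^i_\infty$ has boundary.
\item For each $U\Subset\Sigma^i_\infty$ away from the nodal and attaching points, there are embeddings $\Phi_n:U\to\Sigma$ such that $u_n\circ\Phi_n\to u^i_\infty$ weakly in $W^{2,2}(U)$ and strongly in $W^{1,p}(U)$ for all $p<\infty$.
\item $\lim_n E(u_n)=\sum_{i\in\mathfrak I_*}E(u^i_\infty)$.
\item $\sum_{i\in\mathfrak I_*}W(u^i_\infty)\le\liminf_n W(u_n)$.
\item The sets $u_n(\Sigma)$ converge in Hausdorff distance to the connected set $u_\infty(\Sigma_\infty)$.
\item $(u_n)_\#\mu_{u_n}\rightharpoonup\sum_{i\in\mathfrak I_*}(u^i_\infty)_\#\mu_{u^i_\infty}$ as Radon measures on $\R^K$.
\end{enumerate}
\end{theorem}

Part (ii) is slightly stronger than in \cite{GWZ}, since $U$ may contain branch points or lie in a constant component. We also never use that the $u_n$ have finitely many branch points or finite total curvature. By Proposition~\ref{prop:branched}, both properties follow from weak conformality and $E+W<\infty$.

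\subsection{Hamiltonian stationary Lagrangian immersions}

Let $(\cM,\omega,J,\bar g)$ be a complete K\"ahler surface, and now let $\cK$ be a compact smooth submanifold of $\cM$. Away from its branch points, a smooth branched conformal Lagrangian immersion $u:\Sigma\to\cM$ has the mean curvature form $\alpha=\bar g(J\bH_u,du(\cdot))$. Here $\bH_u$ and $W$ are computed in $\cM$. We call $u$ a \emph{free boundary HSL immersion} if it has free boundary on $\cK$, $d^*\alpha=0$, and $\alpha(\nu)=0$ on $\partial\Sigma$. The next result is \cite[Theorem~1.3]{GWZ}; the closed case is due to Chen--Ma \cite{CM}.

\begin{theorem}\label{thm:hsl}
Let $u_n:(\Sigma,j_n)\to\cM$ be free boundary HSL immersions with images in a bounded set and with bounded areas and Willmore energies. Then a subsequence either collapses to a point or converges as in Theorem~\ref{thm:main}\textup{(b)}, so that the areas converge. In the second case each nonconstant component is a smooth branched conformal HSL immersion with the same boundary conditions.

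Moreover, let $V_\infty$ be the varifold parametrized by these components. The pushforward of their mean curvature measures has a density $\overline{\bH}\in L^2(\|V_\infty\|)$, and
\[
\delta V_\infty(\xi)=-\int\langle\overline{\bH},\xi\rangle\,d\|V_\infty\|+\mathcal B(\xi)
\]
for compactly supported smooth fields $\xi$. Here $\mathcal B$ is a vector measure on $\cK$ that is singular with respect to $\|V_\infty\|$ and vanishes on fields tangent to $\cK$. For every $F\in C_c^\infty(\cM)$ we have $\int\langle\overline{\bH},J\nabla F\rangle\,d\|V_\infty\|=0$. In particular, $\delta V_\infty(J\nabla F)=0$ whenever $J\nabla F$ is tangent to $\cK$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:outline} describes the method and its relation to earlier work, and Section~\ref{sec:prelim} fixes the definitions. The local estimates are in Section~\ref{sec:estimates}. Theorems~\ref{thm:main} and~\ref{thm:hsl} are proved in Sections~\ref{sec:proof} and~\ref{sec:hsl}.

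\section{Outline of the proofs}\label{sec:outline}

We first extend $w=u_x-iu_y$ across the boundary by an orthogonal matrix that depends on $u$. The extension is not a gradient, but it keeps the length $|\nabla u|$ and the conformality relation $w\cdot w=0$. In \cite{GWZ}, a local orthogonal gauge is used in a related way to reflect the Gauss map. Our matrix is globally defined, so the image of $u$ need not stay near $\cK$.

The extension satisfies $|\db w|\le f|w|$, where $\int f^2$ is controlled by $E+W$. This inequality is critical and does not by itself bound $w$. However, mean curvature is normal to the surface, so $\db w$ is orthogonal to $w$ up to a term of lower order. To first order, $\db w$ therefore changes the direction of the circle means of $w$ but not their length. This gives the approximate mean value property of Lemma~\ref{lem:mean}, on which all the local estimates rest.

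The computation in Lemma~\ref{lem:mean} is a variant of the polar coordinate proof of Wente's inequality \cite{We,BC}. The closest earlier local theory is that of Ogilvie--Schmidt \cite{OS}. For quaternionic holomorphic sections with $L^2$ potentials, they prove $W^{1,2}\cap L^\infty$ regularity by Wente's inequality, as well as unique continuation and isolatedness of zeros. They apply this to maps into $\R^3$ and $\R^4$ with a $W^{1,2}$ normal. In Lemma~\ref{lem:remove} we rewrite our inequality as a system with an antisymmetric potential. Such structures go back to Rivi\`ere \cite{Ri}, and first-order systems of this kind are studied by Da Lio--Rivi\`ere \cite{DR} and Sharp \cite{Sh}. Lemma~\ref{lem:zeros} is a critical version of the Hartman--Wintner theorem \cite{HW}. The weighted maximum arguments in Lemma~\ref{lem:sup} and Proposition~\ref{prop:neck} are standard devices. The absorption in Lemma~\ref{lem:sup}(ii) and the semicontinuity argument in Lemma~\ref{lem:local} follow \cite{CL}.

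The bubble tree is built on the double of $\Sigma$ from the measure $E+W$ alone. We use the familiar rescaling at a smallest disk of prescribed mass; compare \cite{Pa,CL}. The prescribed mass is a fixed fraction of the concentrated mass, so the largest concentration decreases geometrically and no energy gap is needed. At a boundary point we use only disks centered on the boundary. Concentration away from the boundary then comes in conjugate pairs, which makes intermediate scales unnecessary.

\section{Preliminaries}\label{sec:prelim}

We write $D_r(z)$ for an open disk in $\C$, with $D_r=D_r(0)$ and $D=D_1$. We set $S^1=\R/2\pi\mathbb Z$ and $\db=\frac12(\partial_x+i\partial_y)$. The product $a\cdot b$ on $\C^m$ is bilinear, so $|a|^2=\bar a\cdot a$.

\subsection{Branched conformal immersions with free boundary}

Let $S$ be a Riemann surface, not necessarily compact, whose boundary may be empty. Boundary points belong to $S$. For $u\in W^{2,2}_\loc(S,\R^K)$, in a conformal chart put $h_u=\Delta u/|\nabla u|$ where $\nabla u\ne0$, and $h_u=0$ elsewhere. The measures
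\[
\mu_u=\tfrac12|\nabla u|^2\,dx\,dy,\qquad \cW_u=\tfrac12|h_u|^2\,dx\,dy,\qquad \Theta_u=\mu_u+\cW_u
\]
do not depend on the chart. We set $E(u)=\mu_u(S)$ and $W(u)=\cW_u(S)$.

\begin{definition}
The class $\cF(S)$ consists of the maps $u\in W^{2,2}_\loc(S,\R^K)$ with $\Theta_u(S)<\infty$ such that $u_z\cdot u_z=0$ a.e., $u(\partial S)\subset\cK$, and the trace of $\partial_\nu u$ is normal to $\cK$ a.e.\ on $\partial S$.

For compact $S$, a map $u\in\cF(S)$ is a \emph{$W^{2,2}$ branched conformal immersion with free boundary} if $\log|\nabla u|$ is locally bounded off a finite set and the second fundamental form satisfies $\int|A_u|^2\,d\mu_u<\infty$.
\end{definition}

For an immersion, $\Delta u=\frac12|\nabla u|^2\bH_u$. Hence $W$ is the Willmore energy, and this is the class of \cite[Definition~3.1]{GWZ}. For any $u\in\cF(S)$ we have, almost everywhere,
\begin{equation}\label{eq:normal}
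\Delta u=|\nabla u|\,h_u,\qquad \Delta u\cdot u_x=\Delta u\cdot u_y=0 .
\end{equation}
The first identity holds because $\nabla^2u=0$ a.e.\ on $\{\nabla u=0\}$. The second comes from applying $\db$ to $u_z\cdot u_z=0$.

The double of $S$ is $\widehat S=S\cup\sigma S$, where $\sigma$ is the antiholomorphic involution fixing $\partial S$. We extend $u$ and the three measures evenly to $\widehat S$ without changing notation.

\subsection{Bordered Deligne--Mumford convergence}

Let $Y$ be a compact connected nodal bordered Riemann surface, and let $X=Y\cup\sigma Y$ be its double. An interior node of $Y$ gives two conjugate nodes of $X$. A node fixed by $\sigma$ has type~I if $\sigma$ preserves its two branches, and type~II if $\sigma$ exchanges them. We write $Y^*$ and $X^*$ for the complements of the nodes, and $X_n$ for the double of $(\Sigma,j_n)$.

\begin{definition}\label{def:model}
We call $Y$ a \emph{model} for $(\Sigma,j_n)$ if the following data are given.
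\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3em]
\item Smooth boundary preserving embeddings $\Phi_n$ into $\Sigma$, defined on open sets that exhaust $Y^*$, such that $\Phi_n^*j_n$ converges smoothly on compact sets to the conformal structure of $Y$. Their doubles are also denoted by $\Phi_n$.
\item For each node $p$ of $X$, a \emph{neck}, that is, a holomorphic embedding $\psi^p_n:(a_n,b_n)\times S^1\to X_n$ with $b_n-a_n\to\infty$. The maps $\Phi_n^{-1}\psi_n^p(a_n+t,\theta)$ and $\Phi_n^{-1}\psi_n^p(b_n-t,\theta)$ converge locally uniformly on $(0,\infty)\times S^1$ to parametrizations of punctured neighborhoods of $p$ in its two branches, with $p$ at $t=\infty$.

Distinct nodes have disjoint necks, and $\sigma$ permutes the necks as it permutes the nodes. It acts by $\theta\mapsto-\theta$ on a neck of type~I, and by reflection in the middle circle on a neck of type~II. The neck of an interior node of $Y$ lies in the interior of $\Sigma$.
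\item Let $Z_n^p(R)=\psi^p_n([a_n+R,b_n-R]\times S^1)$ and $G_n(R)=X_n\setminus\bigcup_pZ^p_n(R)$. For each $R>0$ there is a compact $L\subset X^*$ with $G_n(R)\subset\Phi_n(L)$ for large $n$. For each compact $L\subset X^*$ there is $R$ with $\Phi_n(L)\subset G_n(R)$ for large $n$.
\end{enumerate}
\end{definition}

Written on the doubles, bordered Deligne--Mumford convergence says that $\Sigma_0$ is a model. The $\Phi_n$ are the comparison maps, and the necks are the doubled collars. Every sequence $j_n$ has a subsequence that converges in this sense. See \cite[Chapter~IV]{Hu} and \cite[Theorem~4.9]{Liu} for $\chi(\Sigma)<0$; the disk and the annulus are elementary.

We will use the smooth dependence of isothermal coordinates on the conformal structure. Each $p\in Y^*$ has arbitrarily small holomorphic charts $\phi:D_3\to X^*$ with $\phi(0)=p$ for which there are holomorphic charts $\phi_n:D_3\to X_n$ satisfying
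\begin{equation}\label{eq:charts}
\phi_n^{-1}\circ\Phi_n\circ\phi\longrightarrow\mathrm{id}\quad\text{smoothly on compact sets.}
\end{equation}
If $p\in\partial Y$, these charts carry complex conjugation to $\sigma$, they map the upper half disk into $Y$ and $\Sigma$ respectively, and \eqref{eq:charts} holds on each closed half. To obtain $\phi_n$, solve the Dirichlet problem for a $\Phi_n^*j_n$-harmonic function with the boundary values of $\operatorname{Im}\phi^{-1}$ on a slightly larger disk or half disk, and take its harmonic conjugate.

\subsection{The Cauchy transform}

The operator $Tg=\frac1{\pi z}*g$ satisfies $\db Tg=g$, and $v=T\db v$ for compactly supported $v\in W^{1,4/3}$. The Hardy--Littlewood--Sobolev inequality \cite[Chapter~V, Theorem~1]{St} gives
\begin{equation}\label{eq:HLS}
\|Tg\|_{L^4(\C)}\le C\|g\|_{L^{4/3}(\C)} .
\end{equation}
If $w$ and $\db w$ are in $L^2_\loc$, then Plancherel's theorem gives $w\in W^{1,2}_\loc$ and, for real cutoffs $\eta$,
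\begin{equation}\label{eq:cacc}
\|\nabla(\eta w)\|_{L^2}=2\|\db(\eta w)\|_{L^2}\le2\|\eta\,\db w\|_{L^2}+\bigl\||\nabla\eta|\,w\bigr\|_{L^2}.
\end{equation}

\section{Boundary estimates for conformal immersions}\label{sec:estimates}

All estimates in this section are made on the double, so they hold at interior and boundary points alike. Unless stated otherwise, constants depend only on $K$ and $\cK$.

\subsection{Reflection of the differential}

Choose a smooth compactly supported field $N$ of symmetric matrices on $\R^K$ such that, for $q\in\cK$, $N(q)$ is the orthogonal projection onto $(T_q\cK)^\perp$. Identify $\R^K$ with $\R^K\times\{0\}\subset\R^{2K}$, and set
\[
O=\begin{pmatrix}\cos\pi N&-\sin\pi N\\ \sin\pi N&\cos\pi N\end{pmatrix}:\R^K\to SO(2K).
\]
This map is smooth and Lipschitz. For $q\in\cK$, the matrix $O(q)$ acts on $\R^K$ as $I-2N(q)$: it fixes tangent vectors and reverses normal vectors.

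For $u\in\cF(S)$ and a holomorphic chart $z=x+iy$ of $\widehat S$, define
\begin{equation}\label{eq:w}
w=u_x-iu_y\ \text{ on }S,\qquad w=O(u)(u_x-iu_y)\ \text{ on }\sigma S .
\end{equation}
Then $w\,dz$ is a well defined $\C^{2K}$-valued form on $\widehat S$.

\begin{lemma}\label{lem:reflect}
We have $w\in W^{1,2}_\loc$, $|w|=|\nabla u|$ and $w\cdot w=0$. Moreover,
\begin{equation}\label{eq:system}
|\db w|\le f|w|,\qquad |\bar w\cdot\db w|\le k|w|^2\qquad\text{a.e.,}
\end{equation}
with $k=C|w|$ and $f=|h_u|+k$. In particular, $f^2\,dx\,dy\le C\,\Theta_u$.
\end{lemma}

\begin{proof}
The two algebraic identities hold because $O$ is real and orthogonal. Since $\nabla u\in L^4_\loc$, the function $w$ is in $W^{1,2}_\loc$ on each closed half. In a boundary chart, its trace from above is $u_x-iu_y$, where $u_x$ is tangent and $u_y$ is normal to $\cK$. Its trace from below is $O(u)(u_x+iu_y)=u_x-iu_y$. Hence $w\in W^{1,2}_\loc$ across the boundary.

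On $S$ we have $\db w=\frac12\Delta u$. On $\sigma S$,
\[
\db w=\tfrac12O(u)\Delta u+\db\bigl(O(u)\bigr)(u_x-iu_y).
\]
The last term is bounded by $C|w|^2$. By \eqref{eq:normal}, on either half the term containing $\Delta u$ is bounded by $|h_u||w|$, and its product with $\bar w$ is zero.
\end{proof}

\subsection{Small energy estimates}

A \emph{solution} on an open set $\Omega\subset\C$ will mean any $w\in W^{1,2}_\loc(\Omega,\C^{2K})$ that satisfies \eqref{eq:system} for some nonnegative $f\in L^2_\loc$ and $k\in L^4_\loc$. The function \eqref{eq:w} is a solution by the Sobolev embedding. We write $g=\db w$. For a disk $B$ of radius $r$, let $w_B$ be the mean of $w$ over $B$, and put
\[
\kappa(B)=\|f\|_{L^2(B)}+r^{1/2}\|k\|_{L^4(B)} .
\]
This quantity is invariant under rescaling and monotone in $B$, and it tends to zero as $B$ shrinks to a point.

\begin{lemma}\label{lem:mean}
The modulus $|w|$ of a solution has a continuous representative. If $B=D_r(z)$, $2B=D_{2r}(z)\Subset\Omega$ and $\kappa(2B)\le1$, then
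\begin{equation}\label{eq:mean}
\bigl|\,|w|(z)-|w_B|\,\bigr|\le C\kappa(2B)^{1/2}\sup_{2B}|w| .
\end{equation}
\end{lemma}

\begin{proof}
Use polar coordinates $(s,\theta)$ about $z$, and let $c(s)=c_z(s)$ be the mean of $w$ over $\partial D_s(z)$. It is locally absolutely continuous in $s>0$ and, by the trace theorem, continuous in $z$. Averaging the identity $\partial_sw+\frac is\partial_\theta w=2e^{-i\theta}g$ gives
\begin{equation}\label{eq:cprime}
c'(s)=\frac1\pi\int_0^{2\pi}e^{-i\theta}g\,d\theta .
\end{equation}
Now write $\bar c\cdot g=(\bar c-\bar w)\cdot g+\bar w\cdot g$. The second inequality in \eqref{eq:system} yields
\[
\bigl|(|c|^2)'\bigr|\le\frac2\pi\int_0^{2\pi}\bigl(|w-c|\,|g|+k|w|^2\bigr)\,d\theta .
\]
Wirtinger's inequality on each circle gives $\int_B s^{-2}|w-c|^2\le\int_B|\nabla w|^2$. Therefore
\begin{equation}\label{eq:variation}
\int_0^r\bigl|(|c|^2)'\bigr|\,ds\le\|\nabla w\|_{L^2(B)}\|g\|_{L^2(B)}+\int_B\frac{k|w|^2}{s}.
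\end{equation}
Since $k|w|^2\in L^3_\loc$, the right side tends to zero with $r$, locally uniformly in $z$. Thus $|c_z(s)|$ converges locally uniformly to a continuous function of $z$ as $s\to0$. This function equals $|w|$ a.e., because $z\mapsto c_z(s)$ converges to $w$ in $L^2_\loc$.

Let $M=\sup_{2B}|w|$ and $\kappa=\kappa(2B)$. Then $\|g\|_{L^2(2B)}\le\kappa M$, and \eqref{eq:cacc} gives $\|\nabla w\|_{L^2(B)}\le CM$. Also $\|s^{-1}\|_{L^{4/3}(B)}=Cr^{1/2}$. So the right side of \eqref{eq:variation} is at most $C\kappa M^2$, and
\[
\bigl|\,|w|(z)-|c(r)|\,\bigr|\le C\kappa^{1/2}M .
\]
Finally, \eqref{eq:cprime} gives $|c(r)-c(s)|\le s^{-1}\|g\|_{L^1(B)}\le C(r/s)\kappa M$ for $s<r$. Integrating against $2s\,ds/r^2$, we get $|c(r)-w_B|\le C\kappa M$.
\end{proof}

\begin{lemma}\label{lem:sup}
There is $\kappa_0>0$ such that every solution has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
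\item If $B=D_r(z)\subset\Omega$ and $\kappa(B)\le\kappa_0$, then $|w|(z)\le Cr^{-1}\|w\|_{L^2(B)}$.
\item If $\eta\in C_c^\infty(\Omega)$ and $\|f\|_{L^2(\operatorname{supp}\eta)}\le\kappa_0$, then $\|\eta w\|_{L^4}\le C\||\nabla\eta|\,w\|_{L^{4/3}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After halving the radius and rescaling, we may assume $B=D\Subset\Omega$. Let $z_0\in D$ maximize $(1-|z|)\,|w|(z)$, and let $B_0=D_\rho(z_0)$ with $\rho=(1-|z_0|)/4$. On $2B_0$ we have $|w|\le2|w|(z_0)$. For small $\kappa_0$, \eqref{eq:mean} then gives $|w|(z_0)\le2|w_{B_0}|$. Hence
\[
|w|(0)\le4\rho\,|w|(z_0)\le8\rho\,|w_{B_0}|\le C\|w\|_{L^2(D)} .
\]

(ii) By \eqref{eq:HLS} and H\"older's inequality,
\[
\|\eta w\|_{L^4}\le C\|\db(\eta w)\|_{L^{4/3}}\le C\kappa_0\|\eta w\|_{L^4}+C\||\nabla\eta|\,w\|_{L^{4/3}} .
\]
For small $\kappa_0$ the first term on the right is absorbed.
\end{proof}

\begin{prop}\label{prop:small}
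There is $\eps_0>0$ with the following property. If $u\in\cF(S)$ and $D_r$ is a holomorphic coordinate disk in $\widehat S$ with $\Theta_u(D_r)\le\eps_0$, then the function \eqref{eq:w} satisfies
\[
\sup_{D_{r/2}}|w|+\|\nabla w\|_{L^2(D_{r/2})}\le Cr^{-1}\|w\|_{L^2(D_r)} .
\]
\end{prop}

\begin{proof}
Rescale so that $r=1$. Lemma~\ref{lem:reflect} gives $\|f\|_{L^2(D)}\le C\eps_0^{1/2}$. Since $k=C|w|$, Lemma~\ref{lem:sup}(ii) gives $\|k\|_{L^4(D_{7/8})}\le C\|w\|_{L^2(D)}\le C\eps_0^{1/2}$. So for small $\eps_0$, Lemma~\ref{lem:sup}(i) applies to all disks of radius $1/8$ centered in $D_{3/4}$, and it bounds $\sup_{D_{3/4}}|w|$. The gradient bound follows from \eqref{eq:cacc} and $|g|\le f|w|$.
\end{proof}

\subsection{Removability and branch orders}

\begin{lemma}\label{lem:remove}
Let $w$ be a solution on $D\setminus\{0\}$ with $f\in L^2(D)$ and $w,k\in L^4(D)$. Then $w$ is a solution on $D$.
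\end{lemma}

\begin{proof}
After shrinking the disk and rescaling, we may assume that $\kappa(D)$ is as small as we like. We have $g\in L^{4/3}(D)$. The equation $\db w=g$ holds across $0$, because standard cutoffs at $0$ have gradients tending to zero in $L^{4/3}$. Extend $g$ by zero outside $D$. Then $w_0=w-Tg$ is holomorphic in $D$ and belongs to $L^4(D)$.

Define a scalar $a$ and an antisymmetric matrix $P$ by
\[
a=\frac{\bar w\cdot g}{|w|^2},\qquad P=\frac{g\,w^{t}-w\,g^{t}}{|w|^2},
\]
and let both vanish where $w=0$. Then $g=P\bar w+aw$, $|a|\le k$ and $|P|\le2f$. Let $P_n=P\,\mathbf 1_{\{f\le n\}}$. By \eqref{eq:HLS}, the real linear operators $v\mapsto T(P_n\bar v+av)$ on $L^4(D)$ have norm at most $1/2$, and they converge in norm to $v\mapsto T(P\bar v+av)$. Hence the equations
\[
w_n=w_0+T(P_n\bar w_n+aw_n)
\]
have unique solutions in $L^4(D)$, and $w_n\to w$ in $L^4(D)$.

Now $\db w_n=P_n\bar w_n+aw_n\in L^2$, so $w_n\in W^{1,2}_\loc(D)$. Antisymmetry gives $\bar w_n\cdot P_n\bar w_n=0$. Thus $w_n$ is a solution on all of $D$, with coefficients $2f+k$ and $k$. By Lemma~\ref{lem:sup}(i), the $w_n$ are uniformly bounded on $D_{1/2}$. So $w$ is bounded there, $g\in L^2(D_{1/2})$, and $w\in W^{1,2}_\loc(D)$.
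\end{proof}

\begin{lemma}\label{lem:zeros}
Let $w$ be a solution and $z_0\in\Omega$. On some neighborhood of $z_0$, either $w\equiv0$, or $w=(z-z_0)^dv$ for an integer $d\ge0$ and a solution $v$ with $|v|>0$.
\end{lemma}

\begin{proof}
Take $z_0=0$. We first show that if $|w|(0)=0$, then $w/z$ is a solution with the same $f$ and $k$. This is clear away from $0$.

Let $M(r)=\sup_{D_r}|w|$, and let $|z|\le\tau r$ with $\tau\le1/2$. The means of $w$ over $D_{r/4}(z)$ and $D_{r/4}(0)$ differ by at most $C\tau M(r)$. Applying \eqref{eq:mean} to both disks gives, for small $r$,
\[
M(\tau r)\le C\bigl(\tau+\kappa(D_r)^{1/2}\bigr)M(r).
\]
Fix $\tau$ with $2C\tau\le\tau^{3/4}$. Then $M(\tau r)\le\tau^{3/4}M(r)$ for all small $r$, and iteration gives $|w|=O(|z|^{3/4})$. So $w/z$ is in $L^4$ near $0$, and Lemma~\ref{lem:remove} proves the claim.

Divide by $z$ repeatedly, as long as the modulus of the quotient vanishes at $0$. If the process stops, the second alternative holds by continuity of $|v|$. Otherwise $w/z^d$ is a solution with the same $f$ for every $d$. Rescale so that $D_3\Subset\Omega$ and $\|f\|_{L^2(D_3)}\le\kappa_0$. Lemma~\ref{lem:sup}(ii) gives
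\[
\|w\|_{L^4(D)}\le\|w/z^d\|_{L^4(D)}\le C\|w/z^d\|_{L^{4/3}(D_3\setminus D_2)}\le C2^{-d}\|w\|_{L^{4/3}(D_3)} .
\]
Letting $d\to\infty$ shows that $w=0$ on $D$.
\end{proof}

\begin{prop}\label{prop:branched}
If $S$ is compact and connected, then every nonconstant $u\in\cF(S)$ is a $W^{2,2}$ branched conformal immersion with free boundary.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:zeros}, the set of points of $S$ near which $w$ vanishes identically is open and closed. It is therefore empty. So the continuous function $|\nabla u|=|w|$ has finitely many zeros, and $\log|\nabla u|$ is locally bounded away from them.

Near any point of $S$, write $w=z^dv$ as in Lemma~\ref{lem:zeros}. Let $\perp$ denote the complex linear extension of the projection onto the normal space of $u$. On $S$ we have $v^\perp=0$, so $(\nabla w)^\perp=z^d(\nabla v)^\perp$. Consequently
\[
|A_u|^2\,d\mu_u=2\,\frac{|(\nabla w)^\perp|^2}{|w|^2}\,dx\,dy\le2\,\frac{|\nabla v|^2}{|v|^2}\,dx\,dy ,
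\]
which is locally integrable.
\end{proof}

\subsection{Neck decay}

The next estimate makes no assumption on how the cylinder meets $\partial S$. It therefore covers all three types of collar.

\begin{prop}\label{prop:neck}
There is $\eps_1\in(0,\eps_0]$ with the following property. Let $u\in\cF(S)$, and let $Z=(a,b)\times S^1$ be holomorphically embedded in $\widehat S$ with $\Theta_u(Z)\le\eps_1$. Put $\delta(t)=\min(t-a,b-t)$. Then
\[
|\nabla u|(t,\theta)\le Ce^{-3\delta(t)/4}\qquad\text{whenever }\delta(t)\ge1 .
\]
\end{prop}

\begin{proof}
Define $w$ by \eqref{eq:w} in the coordinate $z=t+i\theta$. We first claim that, for almost every $t$,
\begin{equation}\label{eq:period}
\Bigl|\int_{S^1}\operatorname{Im}w(t,\theta)\,d\theta\Bigr|\le C\Bigl(\int_{S^1}|w(t,\theta)|\,d\theta\Bigr)^2 .
\end{equation}
The curve $\gamma=u(t,\cdot)$ is closed and Lipschitz. The function $-\operatorname{Im}w$ equals $\gamma'$ on $S$ and $O(\gamma)\gamma'$ off $S$. Since $\int\gamma'=0$, the left side of \eqref{eq:period} is the norm of the integral of $(O(\gamma)-I)\gamma'$ over the part of the circle outside $S$. That part is either the whole circle or a countable union of open arcs with endpoints on $\partial S$.

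Suppose that on one such piece $\gamma$ runs from $p$ to $q$ and has length $\ell$. As $O$ is Lipschitz, the contribution of this piece differs from $(O(p)-I)(q-p)$ by at most $C\ell^2$. For the whole circle, $q=p$. For an arc, $p$ and $q$ lie on the compact submanifold $\cK$, so
\[
|(O(p)-I)(q-p)|=2|N(p)(q-p)|\le C|q-p|^2\le C\ell^2 .
\]
Summing over the pieces proves \eqref{eq:period}.

Suppose now that the proposition fails. Then there are maps $u_n$ and cylinders $Z_n$ with $\Theta_{u_n}(Z_n)\to0$ such that the maximum of $e^{3\delta/4}|w_n|$ over $\{\delta\ge1\}$ tends to infinity. Translate so that this maximum is attained at $(0,0)$, and put $\lambda_n=|w_n|(0,0)$. Proposition~\ref{prop:small} gives $\lambda_n\to0$, and hence $\delta(0)\to\infty$. The functions $v_n=w_n/\lambda_n$ satisfy
\[
|v_n|(0,0)=1,\qquad |v_n|\le e^{3|t|/4}\quad\text{for }|t|\le\delta(0)-1 .
\]
Since $\|f_n\|_{L^2}\to0$, we have $\db v_n\to0$ in $L^2_\loc$. By \eqref{eq:cacc}, a subsequence converges in $L^2_\loc(\R\times S^1)$ to a holomorphic function $v$ with $|v|\le e^{3|t|/4}$.

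This growth bound forces all nonconstant terms in the Laurent series $v=\sum_l c_le^{lz}$ to vanish, so $v$ is constant. Dividing \eqref{eq:period} by $\lambda_n$ and using $\lambda_n\to0$ shows that $v$ is real. Since $v\cdot v=0$, we get $v=0$. But Proposition~\ref{prop:small} gives $1=|v_n|(0,0)\le C\|v_n\|_{L^2(D)}\to0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:puncture}
Let $p$ be an interior or boundary point of $S$. Every $u\in\cF(S\setminus\{p\})$ extends to a map in $\cF(S)$.
\end{prop}

\begin{proof}
Choose a chart $D$ of $\widehat S$ centered at $p$ with $\Theta_u(D\setminus\{0\})\le\eps_1$. Apply Proposition~\ref{prop:neck} to the cylinder $z=e^{-t-i\theta}$, $0<t<b$, and let $b\to\infty$. In the coordinate $z$ this gives $|w|\le C|z|^{-1/4}$ near $0$. So $w$ and $k=C|w|$ are in $L^4$ near $0$, and Lemma~\ref{lem:remove} shows that $w$ is a solution across $0$. Thus $w$ is bounded and of class $W^{1,2}$ near $0$. Hence $u$ extends to a Lipschitz map of class $W^{2,2}$ near $p$ in $S$. If $p\in\partial S$, then $u(p)\in\cK$ by continuity.
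\end{proof}

\section{Proof of the general compactness theorem}\label{sec:proof}

In this section we assume only that $u_n\in\cF(\Sigma,j_n)$, that $u_n(\Sigma)\subset Q$, and that $E(u_n)+W(u_n)$ is bounded. The measures $\Theta_n=\Theta_{u_n}$ on $X_n$ are absolutely continuous, $\sigma$-invariant and uniformly bounded. We pass to subsequences without relabeling.

\subsection{Bubble extraction}

Given a model $Y$ with double $X$, we may assume that $\Phi_n^*\Theta_n$ converges weakly to a finite measure $\Theta_\infty$ on $X^*$, and that $\Theta_n(Z_n^p(R))$ converges for each node $p$ and each positive integer $R$. Define the \emph{mass} of a point of $X$ by
\[
m(p)=\Theta_\infty(\{p\})\ \text{ if }p\in X^*,\qquad
m(p)=\lim_{R\to\infty}\lim_{n\to\infty}\Theta_n(Z^p_n(R))\ \text{ if $p$ is a node.}
\]

\begin{prop}\label{prop:tree}
Let $\eps>0$. Along a subsequence, there is a model in which every point has mass less than $\eps$. It is obtained from $\Sigma_0$ by inserting finitely many spheres and disks at points of positive mass.
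\end{prop}

\begin{proof}
We describe two ways to insert a sphere into $X$ at a point $p\in Y$ of mass $m>0$. If $\sigma p\ne p$, we make the conjugate insertion at $\sigma p$, and $Y$ gains a sphere. If $\sigma p=p$, the new sphere is $\sigma$-invariant, and $Y$ gains the half of it that is mapped into $\Sigma$, which is a disk.

\smallskip\noindent
\emph{(A) Insertion at a node.} Fix $R_0$ such that $\Theta_n(Z^p_n(R_0))<\frac32m$ for large $n$. Choose $t_n$ so that the circle $t=t_n$ cuts $Z^p_n(R_0)$ into two parts of equal measure. For a node of type~II, take the middle circle. Each part has measure less than $\frac34m$, whereas $\lim_n\Theta_n(Z^p_n(R))\ge m$ for every $R$. So for large $n$ the circle lies in $Z_n^p(R)$, and both $t_n-a_n$ and $b_n-t_n$ tend to infinity.

Separate the two branches at $p$ and join them by the sphere $(\R\times S^1)\cup\{\pm\infty\}$. On this sphere set $\Phi_n(t,\theta)=\psi_n^p(t_n+t,\theta)$. The necks of the two new nodes are the restrictions of $\psi^p_n$ to $(a_n,t_n)\times S^1$ and $(t_n,b_n)\times S^1$. The new nodes have mass at most $\frac34m$. All other new points have mass at most $m$.

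\smallskip\noindent
\emph{(B) Insertion at a point of $Y^*$.} Take charts as in \eqref{eq:charts} with $\Theta_\infty(\phi(D_3))<\frac32m$. Shorten the existing necks by a fixed amount so that they avoid $\phi_n(D_2)$, and regard $\Theta_n$ as a measure on $D_2$. Then
\begin{equation}\label{eq:mass}
\Theta_n(D_2)<\tfrac32m\ \text{ for large }n,\qquad \liminf_n\Theta_n(D_\rho)\ge m\ \text{ for all }\rho>0 .
\end{equation}
Consider the disks $D_r(z)$ with $|z|\le1$ and $r\le1$, requiring $z$ to be real if $\sigma p=p$. Their measure is continuous in $(z,r)$. So among those of measure $\frac34m$ there is one of least radius, say $D_{r_n}(z_n)$. By \eqref{eq:mass}, $r_n\to0$. Also by \eqref{eq:mass}, this disk meets any given $D_\rho$ for large $n$, so $z_n\to0$.

Attach the sphere $\C\cup\{\infty\}$ by identifying $\infty$ with $p$, and on it set $\Phi_n(\zeta)=\phi_n(z_n+r_n\zeta)$. The neck of the new node is
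\[
\psi_n(t,\theta)=\phi_n(z_n+e^{-t-i\theta}),\qquad 0<t<\log(1/r_n).
\]
We claim that every new point has mass at most $\frac34m$. For the node, this holds because the neck lies in $D_2\setminus D_{r_n}(z_n)$. For $\zeta\in\C$, minimality of $r_n$ gives $\Theta_n(D_{r_n}(z_n+r_n\zeta))\le\frac34m$, unless $\sigma p=p$ and $\zeta$ is not real. In that remaining case, $\zeta$ and $\bar\zeta$ are distinct points of equal mass, and their total mass is at most $\frac32m$.

\smallskip
In both constructions, (M1)--(M3) follow directly from the formulas for $\Phi_n$ and the necks. The masses of all other points are unchanged.

Start from $\Sigma_0$, and let $\bar m$ be the largest mass. If $\bar m\ge\eps$, apply (A) at every node of mass at least $\eps$. On the resulting surface, apply (B) at every point of mass at least $\eps$ that is not a node. There are finitely many such points, since $\Theta_\infty$ is finite. After this round, every mass is either less than $\eps$ or at most $\frac34\bar m$. So the process ends after finitely many rounds.
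\end{proof}

Fix the model $Y$ given by Proposition~\ref{prop:tree} with $\eps=\eps_1$, and set $\Sigma_\infty=Y$.

\subsection{Local convergence}

For $\chi\in C_c(Y^*)$, let $\chi_n=\chi\circ\Phi_n^{-1}$, extended by zero to $\Sigma$.

\begin{lemma}\label{lem:local}
A subsequence of $u_n\circ\Phi_n$ converges to a map $u_\infty\in\cF(Y^*)$, weakly in $W^{2,2}_\loc(Y^*)$, strongly in $W^{1,p}_\loc(Y^*)$ for all $p<\infty$, and locally uniformly. For $0\le\chi\in C_c(Y^*)$ and $\varphi\in C(Q)$,
\begin{equation}\label{eq:local}
\int\chi_n\,\varphi(u_n)\,d\mu_{u_n}\to\int\chi\,\varphi(u_\infty)\,d\mu_{u_\infty},\qquad
\int\chi\,d\cW_{u_\infty}\le\liminf_n\int\chi_n\,d\cW_{u_n}.
\end{equation}
\end{lemma}

\begin{proof}
Every point of $Y^*$ has mass less than $\eps_1$, so it has charts \eqref{eq:charts} with $\Theta_n(\phi_n(D_2))\le\eps_0$ for large $n$. By Proposition~\ref{prop:small}, the maps $v_n=u_n\circ\phi_n$ are bounded in $W^{2,2}\cap W^{1,\infty}$ on $D$, or on its upper half at a boundary point. By \eqref{eq:charts}, the same holds for $u_n\circ\Phi_n\circ\phi$ on smaller disks or half disks, and the two sequences have the same limits. Rellich's theorem and a diagonal argument give the stated convergence.

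Let $v=u_\infty\circ\phi$ be the limit of $v_n$. Weak conformality and the constraint $v\in\cK$ on the diameter pass to the limit. So does the condition $(I-N(v_n))\partial_yv_n=0$ on the diameter, because the traces of $\partial_yv_n$ converge weakly in $L^2$.

The functions $h_{v_n}$ are bounded in $L^2$. If $h$ is any weak limit of a subsequence, then \eqref{eq:normal} and the strong convergence of $\nabla v_n$ give $\Delta v=|\nabla v|h$. Hence $|h_v|\le|h|$. This proves the inequality in \eqref{eq:local} when $\chi$ is supported in one chart. The first assertion in \eqref{eq:local} follows in that case from the strong convergence of $\nabla v_n$. A partition of unity gives both assertions in general. Letting $\chi$ increase to $1$ shows that $\Theta_{u_\infty}(Y^*)<\infty$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:puncture}, $u_\infty$ extends to a map $u_\infty^i\in\cF(\Sigma^i_\infty)$ on each normalized component. Proposition~\ref{prop:branched} gives (i). Lemma~\ref{lem:local} gives (ii), and letting $\chi$ increase to $1$ in \eqref{eq:local} gives (iv).

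Each node $p$ has mass less than $\eps_1$. So there is $R_0$ with $\Theta_n(Z_n^p(R_0))\le\eps_1$ for all nodes $p$ and all large $n$. Integrating the estimate of Proposition~\ref{prop:neck}, we obtain
\begin{equation}\label{eq:noneck}
\mu_{u_n}\bigl(Z^p_n(R)\bigr)+\operatorname{diam}u_n\bigl(Z^p_n(R)\bigr)\le Ce^{-3(R-R_0)/4}\qquad(R\ge R_0+1).
\end{equation}
By (M2), the values of $u_n$ on the two boundary circles of $Z^p_n(R)$ converge to the values of $u_\infty$ on two loops around $p$, one in each branch. These loops shrink to $p$ as $R\to\infty$. Hence the two branches give the same value at $p$, the map $u_\infty$ is continuous on $Y$, and
\begin{equation}\label{eq:nodevalue}
\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup_{Z^p_n(R)}|u_n-u_\infty(p)|=0 .
\end{equation}

By (M3), for each $R$ there is a compact $L\subset Y^*$ such that $\Phi_n(L)$ and the sets $Z_n^p(R)$ cover $\Sigma$ for large $n$. Uniform convergence on $L$ and \eqref{eq:nodevalue} show that $u_n(\Sigma)$ eventually lies in any neighborhood of $u_\infty(Y)$. Conversely, $u_\infty(Y^*)$ is dense in the compact set $u_\infty(Y)$, and each of its points is a limit of points of $u_n(\Sigma)$. Since $Y$ is connected, this proves (v).

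Next take $\chi\in C_c(Y^*)$ with $0\le\chi\le1$ and $\chi=1$ on $L$. By \eqref{eq:noneck},
\[
\limsup_n\int_\Sigma(1-\chi_n)\,d\mu_{u_n}\le C'e^{-3R/4},
\]
with $C'$ independent of $R$. Combine this with \eqref{eq:local}, and let $R\to\infty$ with $\chi\to1$. We obtain $\int\varphi(u_n)\,d\mu_{u_n}\to\int\varphi(u_\infty)\,d\mu_{u_\infty}$ for every $\varphi\in C(Q)$. Constant components contribute nothing to the limit, so this is (vi). The choice $\varphi=1$ gives (iii).

If $u_\infty$ is constant, then (v) is alternative (a). Otherwise (b) holds, and (v) excludes (a).
\end{proof}

\begin{rmk}\label{rem:defs}
The proof also gives bubble tree convergence in the sense of \cite[Definitions~3.6--3.8]{GWZ}. Insertion (A) subdivides an edge of the dual graph of $X$, and insertion (B) attaches a leaf. So the components over each point of $\Sigma_0$ form a tree. The maps $\Phi_n$ are the given comparison maps on the components of $\Sigma_0$, and they are conformal on the bubbles. Restrict them to $\Phi_n^{-1}(G_n(R_n))$, where $R_n\to\infty$ slowly. By (M3), along a subsequence these sets increase to $X^*$, and the complements of their images are unions of necks. Estimate \eqref{eq:noneck} gives the no-neck property and the vanishing of neck energy.
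\end{rmk}

\section{Proof of the HSL compactness theorem}\label{sec:hsl}

\begin{proof}[Proof of Theorem~\ref{thm:hsl}]
By completeness, $\cK$ and all the images lie in a compact set $Q\subset\cM$. Embed a neighborhood of $Q$ isometrically in $\R^K$, with second fundamental form $\mathrm{II}$. The Euclidean Willmore energy of $u_n$ exceeds its Willmore energy in $\cM$ by at most $CE(u_n)$. Thus $u_n\in\cF(\Sigma,j_n)$, with bounded $E+W$. After passing to a Deligne--Mumford convergent subsequence, Section~\ref{sec:proof} and Remark~\ref{rem:defs} give the convergence.

Write $\alpha=\alpha_1dx+\alpha_2dy$ in a conformal disk or half disk $U$. Away from its branch points, a free boundary HSL immersion satisfies
\begin{equation}\label{eq:hsl}
\Delta u=\sum_{l=1}^2\bigl(\mathrm{II}(\partial_lu,\partial_lu)-\alpha_lJ\partial_lu\bigr),\qquad
d\alpha=u^*\mathrm{Rc},\qquad \int_U\langle\alpha,d\zeta\rangle=0 .
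\end{equation}
Here $\mathrm{Rc}$ is the Ricci form, with the sign convention of \cite{GWZ}, and $\zeta\in C_c^\infty(U)$ need not vanish on the diameter. The first equation expresses $\bH_u$ in terms of $\alpha$. The second is Dazord's identity for Lagrangian immersions in K\"ahler manifolds \cite{Da}. The third is the weak form of $d^*\alpha=0$ and $\alpha(\nu)=0$.

If $u\in W^{2,2}$ and $\alpha\in L^2$, then \eqref{eq:hsl} extends across any finite set, because points have zero $W^{1,2}$ capacity. Since $\|\alpha_n\|_{L^2}^2=4W(u_n)$, the equations hold for $(u_n,\alpha_n)$ across the branch points. A subsequence of $\Phi_n^*\alpha_n$ converges weakly in $L^2_\loc(Y^*)$ to some $\alpha\in L^2$. The first derivatives of the maps converge strongly, so \eqref{eq:hsl} and the condition $u^*\omega=0$ pass to the limit. By the capacity argument, they hold on all of each normalized component.

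Fix a component $u=u^i_\infty$. The last equation in \eqref{eq:hsl} says that $\alpha$ is coclosed, after extension by zero to the lower half disk in a boundary chart. So locally $\alpha=*d\beta$, where $\beta\in W^{1,2}$ vanishes on the diameter and $\Delta\beta=\mathrm{Rc}(u_x,u_y)$. In Fermi coordinates for $\cK\subset\R^K$, the normal components of $u$ satisfy the zero Dirichlet condition and the tangential components satisfy the zero Neumann condition.

Suppose that $u\in W^{l,p}_\loc$ for all $p<\infty$, as is the case for $l=1$. The $L^p$ estimates for the Dirichlet and Neumann problems for $\Delta$ \cite{ADN} give first $\beta\in W^{l+1,p}_\loc$ and then $u\in W^{l+1,p}_\loc$. Hence $u$ and $\alpha$ are smooth up to the boundary. If $u$ is nonconstant, the first equation in \eqref{eq:hsl} identifies $\alpha$ with its mean curvature form. So $u$ is a free boundary HSL immersion.

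For each nonconstant component, conformality and integration by parts give
\[
\int\operatorname{div}_u\xi\,d\mu_u=\int\langle du,\nabla(\xi\circ u)\rangle
=-\int\langle\bH_u,\xi\circ u\rangle\,d\mu_u+\int_{\partial\Sigma^i_\infty}\langle\partial_\nu u,\xi\circ u\rangle .
\]
Sum over the components, and let $\mathcal B(\xi)$ be the sum of the boundary terms. By the Cauchy--Schwarz inequality, the sum of the mean curvature terms is bounded by $C\|\xi\|_{L^2(\|V_\infty\|)}$. This gives the density $\overline{\bH}\in L^2(\|V_\infty\|)$ and the formula for $\delta V_\infty$.

The measure $\mathcal B$ is carried by finitely many Lipschitz curves in $\cK$, and these are $\|V_\infty\|$-null by the area formula. It vanishes on fields tangent to $\cK$ because $\partial_\nu u\perp T_u\cK$. Finally, on each component,
\[
\int\langle\bH_u,(J\nabla F)\circ u\rangle\,d\mu_u=-\int\langle\alpha,d(F\circ u)\rangle=0
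\]
by the last equation in \eqref{eq:hsl}.
\end{proof}

\end{document}
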